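\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Theorem}[subsubsection]{Theorem}
\newtheorem{Lemma}[subsubsection]{Lemma}
\newtheorem{Proposition}[subsubsection]{Proposition}
\newtheorem{Corollary}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Ad}{\mathrm{E}^{\mathrm{Ad}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ovk}{\overline{\kappa}}
\newcommand{\tmf}{\mathit{tmf}}
\newcommand{\EG}{E_C^{hG_{24}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\mm}{/\!/}

\begin{document}
\title{A short computation of the homotopy fixed point spectral sequence for $\EG\wedge A_1$}
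\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Pham determined the $\E_\infty$-term of the homotopy fixed point spectral sequence for $\EG\wedge A_1$, for each of the four Davis--Mahowald spectra $A_1$. We give a short proof of his result. On a connective model of the spectral sequence, degree considerations reduce the higher differentials to four binary choices. We settle these using $\tmf\wedge A_1\wedge C_\nu$, whose Adams $\E_2$-term is additively a polynomial ring on two generators.
\end{abstract}

\tableofcontents

\section*{Introduction}

Chromatic homotopy theory approaches the stable homotopy groups of spheres one height at a time, through the localisations $L_{K(n)}S^0$. At height $2$ and the prime $2$, a principal tool is the finite resolution of Bobkova and Goerss \cite{BG18}. Let $E_C$ be the Morava $E$-theory of the supersingular curve $C\colon y^2+y=x^3$ over $\FF_4$, and let $G_{24}=Q_8\rtimes C_3$ be the automorphism group of $C$. The resolution begins with $\EG$ and ends with a suspension of it. To apply it to a finite spectrum $F$, one therefore needs to know $\pi_*(\EG\wedge F)$.

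Natural test cases are the spectra $A_1[ij]$, $i,j\in\{0,1\}$, of Davis and Mahowald \cite{DM81}. They have type $2$, and their cohomology is free of rank one over $\A(1)$. We write $A_1$ for any of them. Pham \cite{Pha18,Pha22} computed the homotopy fixed point spectral sequence (HFPSS)
\[
\HH^*(G_{24},(E_C)_*A_1)\Longrightarrow \pi_*(\EG\wedge A_1).
\]
Its $\E_\infty$-term is a module over $\Lambda=\FF_4[\Delta^{\pm8},\ovk,\nu]/(\nu\ovk)$, where $\Delta$, $\ovk$, $\nu$ lie in stems $24$, $20$, $3$. His main results are the following. Theorems \ref{main1} and \ref{main0} list all the generators and annihilators.

\begin{thm}[Pham]
For $A_1[01]$ and $A_1[10]$, the $\Lambda$-module $\E_\infty$ is the direct sum of $46$ explicit cyclic modules.
\end{thm}

\begin{thm}[Pham]
For $A_1[00]$ and $A_1[11]$, the $\Lambda$-module $\E_\infty$ is the direct sum of $48$ explicit cyclic modules.
\end{thm}

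The proof in \cite{Pha18} computes the whole Adams $\E_2$-term of $\tmf\wedge A_1$ with a generalised Davis--Mahowald spectral sequence, and finds a hidden product by a calculation with cochains. It then transfers Adams differentials to the HFPSS stem by stem, using Toda brackets and Moss's theorem. We replace all of these steps by two observations.

The first is that the HFPSS is a localisation of the Adams--Novikov spectral sequence (ANSS) for $\tmf\wedge A_1$, which has a vanishing line of slope $1/5$. This line excludes most potential differentials. What remains after $d_5$ is to find a perfect matching in a sparse graph with $64$ vertices. All such matchings agree outside five squares, and only four of the squares affect $\E_\infty$.

The second is that the Adams $\E_2$-term of $\tmf\wedge A_1\wedge C_\nu$ is the cokernel of an explicit differential operator on a polynomial ring. The version of $A_1$ is one coefficient of that operator. This provides the few facts about homotopy groups needed to find $d_3$ and to decide the four squares.

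Several ideas come from earlier work. From \cite{Pha18} we keep the pairing of $\ovk$-towers (Lemma \ref{towers}), the Hopf algebra $B$ of Section \ref{sec:adams}, and the insight that the versions of $A_1$ are separated by the differential $d_2(w_2)=\alpha\beta g$. We prove everything that we use from that paper. Vanishing lines are used to force differentials for $\EG$ itself in \cite{DKLLW}, and a line of slope $1/5$ plays a similar role for $\mathit{Tmf}$ in \cite{CDvN}. The Adams and Adams--Novikov spectral sequences of $\tmf$ are played against each other in \cite{IKLRZ}. It is noted in \cite{BBPX} that the ANSS for $\tmf\wedge A_1$ can be deduced from Pham's computation; we argue in the opposite direction.

Section \ref{sec:rec} states the results that we quote. Apart from the definition of $A_1$ and one classical $\Ext$ chart, they concern $\tmf$ alone. Section \ref{sec:adams} contains the Adams spectral sequence argument, and Section \ref{sec:hfpss} proves the two theorems.

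\medskip\noindent
\textbf{Convention and Notation.} Spectra are $2$-local and cohomology has coefficients in $\F$. We put
\[
T=\tmf\wedge A_1,\qquad X=T\wedge C_\nu .
\]
We write $\E_r$ for the ANSS of $T$ and $\Ad_r(-)$ for Adams spectral sequences. A class of filtration $s$ in stem $n$ has \emph{bidegree} $(s,n)$ and \emph{weight} $n-5s$. In every spectral sequence below, $d_r$ lowers the weight by $5r+1$.

\section{Recollection on $A_1$ and $\tmf$}\label{sec:rec}

\subsection{The spectra $A_1$}

Let $Y=V(0)\wedge C_\eta$, where $V(0)$ is the mod $2$ Moore spectrum. The spectrum $A_1$ is the cofibre of a $K(1)$-equivalence $v\colon\Sigma^2Y\to Y$, and $M=\HH^*A_1$ is free over $\A(1)$ on a class $m_0$ of degree $0$ \cite{DM81}. The non-zero classes in degrees $2$, $4$, $6$ are $m_2=Sq^2m_0$, $m_4=Sq^2m_2$ and $m_6=Sq^2m_4$. Following \cite{BEM17}, the version $A_1[ij]$ is the one with $Sq^4m_0=i\,m_4$ and $Sq^4m_2=j\,m_6$. Put
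\[
\lambda=i+j\in\F .
\]
The Milnor basis element $P=Sq(0,2)=Sq^4Sq^2+Sq^2Sq^4$ then satisfies
\begin{equation}\label{Plambda}
Pm_0=\lambda m_6 .
\end{equation}

\subsection{The Adams--Novikov spectral sequence for $\tmf$}

Let $(R,\Gamma)$, with $R=\Z_{(2)}[a_1,a_3]$ and $|a_i|=2i$, be the Hopf algebroid of the curves $y^2+a_1xy+a_3y=x^3$. There is a homology theory $R_*$ with values in $\Gamma$-comodules and with $R_*S^0=R$, such that the ANSS for $\tmf\wedge F$ has $\E_2$-term $\Ext_\Gamma(R,R_*F)$ for finite $F$. See \cite{Bau08}, \cite{Mat16} and \cite[Section 2.1]{BBPX}. The following facts are in \cite[Sections 7 and 8]{Bau08}; see also \cite{CDvN}.

\begin{Theorem}\label{ANSStmf}
\begin{itemize}
\item[(a)] Modulo $(2,a_1)$, the element $a_3$ is invariant, $\Delta=a_3^4$, and $\Gamma$ becomes the Hopf algebra
\[
\overline\Gamma=\F[a_3,\sigma,\tau]/(\sigma^4+a_3\sigma,\ \tau^2+a_3\tau+\sigma^6),\qquad|\sigma|=2,\ |\tau|=6 .
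\]
The quotient $\overline\Gamma/(a_3)$ is $\A(1)_*$ with degrees doubled. The classes $\eta$, $\nu$, $\ovk$, of bidegrees $(1,1)$, $(1,3)$, $(4,20)$, reduce to the doubles of $h_0$, $h_1$ and the periodicity generator of $\Ext_{\A(1)}(\F,\F)$.
\item[(b)] The classes $\eta$, $\nu$, $\ovk$, $\eta\Delta$ and $\Delta^8$ are permanent cycles. Moreover $d_3(\Delta)=0$, $d_5(\Delta)=\ovk\nu$ up to a unit, and $\ovk^6$ is hit by a $d_{23}$. In $\pi_*\tmf$ we have $\ovk\nu=0$.
\end{itemize}
\end{Theorem}

We also need the $\Ext$ chart of $V(0)$ over $\A(1)$ \cite[Section 3.1]{Rav86}. It is free over the polynomial ring on the periodicity generator, with basis $h_1^ia$, $h_1^ib$ for $0\le i\le2$. Here $a$ and $b$ have bidegrees $(0,0)$ and $(1,2)$, and $h_0b=h_1^2a$.

\subsection{The Adams spectral sequence for $\tmf$}

We have $\HH^*\tmf=\A\mm\A(2)$ \cite{Mat16}, so that $\Ad_2(\tmf)=\Ext_{\A(2)}(\F,\F)$. This ring is computed in \cite{SI67} and \cite[Chapter 3]{BR21}, and the differentials in \cite[Chapter 5]{BR21}.

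\begin{Theorem}\label{ASStmf}
There are classes $\alpha,\beta,w_1,g,w_2\in\Ad_2(\tmf)$, of bidegrees $(3,12)$, $(3,15)$, $(4,8)$, $(4,20)$, $(8,48)$, with the following properties.
\begin{itemize}
\item[(a)] In the May spectral sequence, $w_1$, $g$, $w_2$ are detected by $h_{2,0}^4$, $h_{2,1}^4$, $h_{3,0}^8$.
\item[(b)] $h_2^3=0$, \ $\beta^4=g^3$ \ and \ $\alpha^4=h_0^4w_2+g^2w_1$.
\item[(c)] The class $g$ detects $\ovk$, \ $d_2(w_2)=\alpha\beta g$ \ and \ $d_3(w_2^2)=\beta g^4$.
\end{itemize}
\end{Theorem}

\section{The Adams spectral sequence for $\tmf\wedge A_1\wedge C_\nu$}\label{sec:adams}

\subsection{The $\E_2$-term}

Let $L\subset B\subset\A(2)$ be the Hopf subalgebras dual to
\[
L_*=\F[\xi_2,\xi_3]/(\xi_2^4,\xi_3^2),\qquad B_*=\F[\xi_1,\xi_2,\xi_3]/(\xi_1^4,\xi_2^4,\xi_3^2).
\]
Since $\A(2)\mm B=\HH^*C_\nu$, change of rings gives $\Ad_2(X)=\Ext_B(M,\F)$.

The subalgebra $L$ is normal in $B$. The quotient $N=B\mm L$ is dual to $\F[\xi_1]/(\xi_1^4)$ and has basis $1,Sq^1,Sq^2,Sq^3$. As an algebra, $L$ is exterior on $Q_1$, $P$, $Q_2$. Hence
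\[
\Ext_B(N,\F)=\Ext_L(\F,\F)=\F[v_1,t,v_2],
\]
where $v_1=h_{2,0}$, $t=h_{2,1}$, $v_2=h_{3,0}$ have filtration $1$ and lie in stems $2$, $5$, $6$.

\begin{Lemma}\label{restrict}
Restriction to $L$ sends $\alpha$, $\beta$, $g$, $w_2$ to $v_1t^2$, $t^3$, $t^4$, $v_2^8$.
\end{Lemma}

\begin{proof}
By Theorem \ref{ASStmf}(a) and naturality of the May spectral sequence, $w_1$, $g$, $w_2$ have non-zero restrictions. Since $h_0$ restricts to zero, the relations (b) show that $\alpha$ and $\beta$ have non-zero restrictions too. The only monomials in the bidegrees of $\alpha$, $\beta$, $w_2$ are $v_1t^2$, $t^3$, $v_2^8$. Finally $g^3=\beta^4$ restricts to $t^{12}$, so $g$ restricts to $t^4$.
\end{proof}

\begin{Proposition}\label{AdE2}
$\Ad_2(X)$ has basis the monomials $t^bv_2^c$ with $b,c\ge0$. The classes $\beta$, $g$, $w_2$ act as multiplication by $t^3$, $t^4$, $v_2^8$, and
\[
\alpha\cdot t^bv_2^c=\lambda\binom c3\,t^{b+6}v_2^{c-3}.
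\]
\end{Proposition}

\begin{proof}
The $\A(1)$-submodule of $M$ generated by $Q_1m_0$ contains all classes of degree at least $4$, so it is a $B$-submodule. It and its quotient are four-dimensional, and each is generated by a class killed by $Q_1$, $P$ and $Q_2$. This gives an extension of $B$-modules
\[
0\to\Sigma^3N\to M\to N\to0 .
\]
As $L$ acts trivially on $N$, we have $\Ext^1_B(N,N)=\Ext^1_L(\F,\F)\otimes N$. The class of the extension records the action of $L$ on $m_0$. Now $Q_1m_0$ is the generator of $\Sigma^3N$, $Pm_0=\lambda Sq^3Q_1m_0$ by \eqref{Plambda}, and $Q_2m_0=0$. So this class is
\[
v_1\otimes1+\lambda\,t\otimes Sq^3 .
\]
For $n\in N$, let $r_n$ be the $B$-linear endomorphism of $N$ with $r_n(1)=n$. An element $y\otimes n$ of $\Ext^1_B(N,N)$ is the class induced from $y\in\Ext^1_L(\F,\F)$, followed by $r_n$. The connecting homomorphism of the extension is therefore
\[
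\delta(f)=v_1f+\lambda\,t\,(Sq^3\cdot f),\qquad f\in\F[v_1,t,v_2],
\]
where $n\cdot f=f\circ r_n$.

This action is the usual action of the Hopf algebra $B\mm L$ on the cohomology of $L$. It satisfies the Cartan formula, and on $\Ext^1$ it is dual to the adjoint action on the indecomposables of $L$. From $[Sq^1,P]=Q_2$ we get $Sq^1\cdot v_2=t$. For degree reasons, $Sq^1$ kills $v_1$ and $t$, and $Sq^2$ kills all three generators; hence so does $Sq^3=Sq^1Sq^2$. Thus
\[
Sq^3\cdot v_1^at^bv_2^c=\binom c3\,v_1^at^{b+3}v_2^{c-3}.
\]
Comparing highest powers of $v_1$, we see that $\delta$ is injective and that its cokernel has basis $t^bv_2^c$. This cokernel is $\Ext_B(M,\F)$, and in it $v_1f=\lambda t(Sq^3\cdot f)$. The formulas now follow from Lemma \ref{restrict}.
\end{proof}

\subsection{Differentials and homotopy groups}

\begin{Lemma}\label{Addiff}
The following hold in the Adams spectral sequence for $X$.
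\begin{itemize}
\item[(i)] The monomial $t^bv_2^c$ is a permanent cycle if $c\le10$. It is not hit by $d_2$ if $b<13$, and it is not hit by a longer differential if $b<19$.
\item[(ii)] For $c\le10$ we have $d_2(t^bv_2^{c+8})=\lambda\binom c3t^{b+13}v_2^{c-3}$.
\item[(iii)] If $b\ge19$ and $c\le10$, then $t^bv_2^c$ is zero in $\Ad_4(X)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For degree reasons $d_r(t^bv_2^c)$ is a multiple of $t^{b+6r+1}v_2^{c-5r-1}$, which gives (i). If $f=t^bv_2^c$ with $c\le10$, the Leibniz rule gives $d_2(w_2f)=\alpha\beta gf$ and $d_3(w_2^2f)=\beta g^4f=t^{19}f$. These are (ii) and (iii).
\end{proof}

The next proposition is all that Section \ref{sec:hfpss} needs from the Adams spectral sequence.

\begin{Proposition}\label{facts}
\begin{itemize}
\item[(a)] Each of $\pi_{15}T$ and $\pi_{21}T$ contains an element that is not divisible by $\nu$.
\item[(b)] If $\lambda=0$, then $\pi_{70}T\ne0$ and $\ovk^4\pi_5T\ne0$.
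\item[(c)] If $\lambda=1$, and $z\in\pi_{96}T$ or $z\in\pi_{101}T$ satisfies $\nu z=0$, then $\ovk^3z=0$.
\end{itemize}
\end{Proposition}

\begin{proof}
The cofibre sequence $\Sigma^3T\xrightarrow{\nu}T\to X\xrightarrow{\partial}\Sigma^4T$ induces a long exact sequence of Adams $\E_2$-terms. It shows that $\Ad_2(T)/h_2$ embeds in $\Ad_2(X)$. The monomial $t^bv_2^c$ has weight $c\ge0$, the class $h_2$ has weight $-2$, and $h_2^3=0$. So $\Ad_2(T)$ vanishes in weights below $-4$, and all its classes of weight at most $6$ are permanent cycles. It also vanishes in stems $1$ and $2$, so that $1$, $t$, $v_2$ lift to classes $\iota_0,\iota_5,\iota_6\in\Ad_2(T)$.

The classes
\[
\iota_5,\qquad\beta\iota_0,\qquad\beta\iota_6,\qquad\beta^2g^2\iota_0,\qquad g^4\iota_5
\]
have weight at most $1$, so they are permanent cycles. They map to $t$, $t^3$, $t^3v_2$, $t^{14}$, $t^{17}$. The monomials $t^3$ and $t^3v_2$ are not hit, by Lemma \ref{Addiff}(i). So $\pi_{15}T$ and $\pi_{21}T$ map non-trivially to $\pi_*X$, which proves (a). The monomials $t^{14}$ and $t^{17}$ can be hit only by $d_2$ on $tv_2^{11}$ and $t^4v_2^{11}$. These differentials vanish if $\lambda=0$, by Lemma \ref{Addiff}(ii). This proves (b).

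For (c), write $z=\partial\tilde z$ with $\tilde z$ in $\pi_{100}X$ or $\pi_{105}X$. With $b=2$ or $b=3$ respectively, the monomials in the stem of $\tilde z$ are, in order of increasing filtration,
\[
t^bv_2^{15},\qquad t^{b+6}v_2^{10},\qquad t^{b+12}v_2^5,\qquad t^{b+18}.
\]
The first supports a non-zero $d_2$, because $\lambda=1$ and $\binom73$ is odd. Hence $\ovk^3\tilde z$, if non-zero, is detected by $t^{b+18}v_2^{10}$, $t^{b+24}v_2^5$ or $t^{b+30}$. All three vanish by Lemma \ref{Addiff}(iii). So $\ovk^3\tilde z=0$, and therefore $\ovk^3z=0$.
\end{proof}

\section{The homotopy fixed point spectral sequence for $\EG\wedge A_1$}\label{sec:hfpss}

\subsection{A connective model}

We begin with the $\E_2$-term of the ANSS for $T$. From now on, $v_2$ denotes multiplication by $a_3$.

\begin{Proposition}\label{E2}
There are classes $e_0$ and $e_5$, of bidegrees $(0,0)$ and $(1,5)$, such that
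\[
\E_2=\F[v_2,\ovk,\nu]/(\nu^3)\{e_0,e_5\},\qquad\eta e_5=\nu^2e_0 ,
\]
and $\Delta$ acts as $v_2^4$.
\end{Proposition}

\begin{proof}
The comodule $R_*Y$ is free over $\F[a_1,a_3]$ on classes $\epsilon_0$ and $\epsilon_2$, where $\epsilon_0$ is primitive and $\epsilon_2$ has coaction $1\otimes\epsilon_2+\sigma\otimes\epsilon_0$. The class $v_*\epsilon_0$ is primitive of degree $2$, so it is a multiple of $a_1\epsilon_0$. The class $v_*\epsilon_2$ is a combination of $a_1\epsilon_2$ and $a_1^2\epsilon_0$. Thus $v_*$ is $a_1$ times a triangular matrix with diagonal entries in $\F$. These entries are $1$, since a $K(1)$-equivalence of $Y$ induces an isomorphism once $a_1$ is inverted. Hence
\[
K:=R_*A_1=\F[a_3]\{\epsilon_0,\epsilon_2\}.
\]

By Theorem \ref{ANSStmf}(a), $\Ext_\Gamma(R,K/a_3)$ is the double of the chart of $V(0)$ over $\A(1)$. It is therefore free over $\F[\ovk]$ on $\nu^ie_0$ and $\nu^ie_5$ for $0\le i\le2$, with $\eta e_5=\nu^2e_0$. It lies in weights $0$, $-2$ and $-4$.

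Consider the long exact sequence of $0\to K\xrightarrow{a_3}K\to K/a_3\to0$. A class of $\E_2$ of weight below $-4$ is divisible by every power of $a_3$, so it is zero. The connecting homomorphism lowers the weight by $12$, so it vanishes. Thus $\E_2$ is free over $\F[a_3]$ on lifts of the classes above. Non-zero multiples of $a_3$ have weight at least $2$, so the relations $\nu^3e_0=\nu^3e_5=0$ and $\eta e_5=\nu^2e_0$ lift as well.
\end{proof}

The classes $\ovk^k\nu^iv_2^je_0$ and $\ovk^k\nu^iv_2^je_5$ have weight $6j-2i$. It follows that each bidegree contains at most one non-zero class, that all weights are at least $-4$, and that $d_r=0$ for even $r$.

Let $\B_r\subset\E_r$ be the part of weight at most $186$, which on $\E_2$ means $j<32$. Differentials lower the weight and commute with $\Delta^8$. By induction on $r$, the $\B_r$ form a spectral sequence and
\begin{equation}\label{block}
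\E_r=\F[\Delta^8]\otimes\B_r .
\end{equation}

\begin{Proposition}\label{compare}
The $r$-th term of the HFPSS for $\EG\wedge A_1$ is $\FF_4[\Delta^{\pm8}]\otimes\B_r$, compatibly with the differentials and with multiplication by $\ovk$ and $\nu$.
\end{Proposition}

\begin{proof}
We have $(E_C)_*=\mathbb W(\FF_4)[[u_1]][u^{\pm1}]$. The standard ring map $\tmf\to\EG$ \cite{DFHH14} corresponds to the deformation of $C$ with $a_1=u_1u^{-1}$ and $a_3=u^{-3}$. The HFPSS is the $K(2)$-local $E_C$-based Adams spectral sequence of $\EG\wedge A_1$ \cite{DH04}, so it receives a map from the ANSS for $T$. By \eqref{block}, it suffices to show that this map identifies $\FF_4\otimes\E_2[a_3^{-1}]$ with the $\E_2$-term of the HFPSS.

We have $(E_C)_*A_1=\FF_4[u^{\pm1}]\otimes_{\F[a_3]}K$. Over $\FF_4[u^{\pm1}]$, the two equations defining $\overline\Gamma$ have eight distinct solutions $(\sigma,\tau)$, which are the automorphisms of $C$ in $Q_8$. So $\overline\Gamma$ becomes the Hopf algebra of functions on $Q_8$, and flat base change gives
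\[
\FF_4[u^{\pm1}]\otimes_{\F[a_3]}\E_2\cong\HH^*(Q_8,(E_C)_*A_1).
\]
A generator of $C_3$ fixes the image of $\E_2$ and multiplies $u$ by a primitive cube root of unity. Taking $C_3$-invariants finishes the proof.
\end{proof}

\subsection{The differentials $d_3$ and $d_5$}

\begin{Proposition}\label{d3}
The differential $d_3$ is linear over $\Delta$, $\ovk$ and $\nu$. On the generators $v_2^je_0$ and $v_2^je_5$ with $0\le j\le3$, it vanishes except for
\[
d_3(v_2^2e_0)=\nu^2e_5,\qquad d_3(v_2^3e_0)=\nu^2v_2e_5 .
\]
\end{Proposition}

\begin{proof}
Linearity follows from Theorem \ref{ANSStmf}(b). The eight generators have weight at most $18$, so they cannot support $d_r$ for $r\ge5$. The two displayed differentials are the only ones with a non-zero target available.

The only class of $\E_2$ in stem $15$ is $\nu v_2^2e_0$, and the only one in stem $21$ is $\nu v_2^3e_0$. If $v_2^2e_0$ or $v_2^3e_0$ were a permanent cycle, all of $\pi_{15}T$ or all of $\pi_{21}T$ would be divisible by $\nu$. This contradicts Proposition \ref{facts}(a).
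\end{proof}

We name sixteen classes $e_n$, indexed by their stems:
\[
\begin{array}{llll}
e_0, & e_5, & e_6=v_2e_0, & e_{11}=v_2e_5,\\
e_{15}=\nu v_2^2e_0, & e_{17}=v_2^2e_5, & e_{21}=\nu v_2^3e_0, & e_{23}=v_2^3e_5,\\
e_{30}=\Delta\nu^2e_0, & e_{32}=\Delta\nu e_5, & e_{36}=\Delta\nu^2e_6, & e_{38}=\Delta\nu e_{11},\\
e_{42}=\Delta\nu e_{15}, & e_{47}=\Delta\nu^2e_{17}, & e_{48}=\Delta\nu e_{21}, & e_{53}=\Delta\nu^2e_{23}.
\end{array}
\]
In the table below, $s_n$ is the filtration of $e_n$ and $\ell_n$ is the least exponent with $\nu^{\ell_n}e_n=0$ in $\E_4$. The numbers $k_n$ will be used in the next subsection.
\begin{equation}\label{table}
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|cccccccc|cccccccc}
n&0&5&6&11&15&17&21&23&30&32&36&38&42&47&48&53\\ \hline
s_n&0&1&0&1&1&1&1&1&2&2&2&2&2&3&2&3\\
\ell_n&3&2&3&2&2&3&2&3&1&1&1&1&1&1&1&1\\
k_n&5&6&5&6&4&6&4&6&4&4&4&4&5&4&5&4
\end{array}
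\end{equation}
For a class $z$ we write $z^{(m)}=\Delta^{2m}z$.

\begin{Proposition}\label{E7}
As a module over $\F[\ovk,\nu]/(\ovk\nu)$, the term $\B_7$ is the direct sum of the cyclic modules generated by the $64$ classes $e_n^{(m)}$ with $0\le m\le3$. The annihilator of $e_n^{(m)}$ is $(\nu^{\ell_n})$.
\end{Proposition}

\begin{proof}
By Proposition \ref{d3}, $\E_4=\E_5$ is free over $\F[\Delta,\ovk]$ on the classes $\nu^ie_n$ with $n\le23$ and $i<\ell_n$. These have weight at most $18$, so they are $d_5$-cycles. Hence
\[
d_5(\Delta^j\nu^ie_n)=j\,\ovk\,\Delta^{j-1}\nu^{i+1}e_n .
\]
For even $j$, this imposes the relation $\ovk\nu=0$ on $\Delta^je_n$. For odd $j$, only the $\ovk$-multiples of $\Delta^j\nu^{\ell_n-1}e_n$ remain. The classes $\Delta\nu^{\ell_n-1}e_n$ are $e_{30},\dots,e_{53}$.
\end{proof}

\subsection{The higher differentials}

We call the $64$ classes $e_n^{(m)}$ the \emph{generators}, and we call $\F[\ovk]\{e_n^{(m)}\}$ the \emph{tower} on $e_n^{(m)}$. The following argument is adapted from \cite[Section 5.3]{Pha18}.

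\begin{Lemma}\label{towers}
The $64$ generators are partitioned into pairs $(x,y)$ with $d_r(x)=\ovk^ky$ for some $7\le r\le23$. These differentials and their $\ovk$-multiples are the only non-zero differentials in $\B_r$ for $r\ge7$.
\end{Lemma}

\begin{proof}
We claim that for $r\ge7$ the term $\B_r$ is the direct sum of some of the towers and of $\ovk$-torsion classes of filtration less than $r$. This holds for $r=7$. Assume it for $r$. Then every target of $d_r$ lies in one of the remaining towers, so $d_r$ vanishes on $\ovk$-torsion. If $d_r$ is non-zero on the tower on $x$, then $d_r(x)=\ovk^ky$ for a generator $y$, since each bidegree contains at most one non-zero class. For the same reason, no other tower maps to the tower on $y$. The tower on $x$ disappears. The tower on $y$ is cut down to $y,\dots,\ovk^{k-1}y$, and these classes have filtration less than $r$ because $x$ has filtration at most $3$. This proves the claim.

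Since $\ovk^6$ acts as zero on $\E_{24}$, no tower remains at that stage.
\end{proof}

A possible differential $d_r(e_a^{(m+p)})=\ovk^ke_b^{(m)}$ will be recorded as an arrow $e_a\xrightarrow{k}e_b$ of \emph{shift} $p$. Both $m$ and $m+p$ lie between $0$ and $3$.

\begin{Lemma}\label{arrows}
The only arrows with $7\le r\le23$ are the following.

\noindent Shift $2$:
\[
\begin{array}{l}
e_0\xrightarrow{4}e_{15}\xrightarrow{4}e_{30}\xrightarrow{6}e_5\xrightarrow{5}e_0,\\
e_6\xrightarrow{4}e_{21}\xrightarrow{4}e_{36}\xrightarrow{6}e_{11}\xrightarrow{5}e_6,\\
e_{17}\xrightarrow{4}e_{32}\xrightarrow{4}e_{47}\xrightarrow{5}e_{42}\xrightarrow{6}e_{17},\\
e_{53}\xrightarrow{5}e_{48}\xrightarrow{6}e_{23}\xrightarrow{4}e_{38}\xrightarrow{4}e_{53}.
\end{array}
\]
Shift $1$:
\[
\begin{array}{c}
e_{53}\xrightarrow{5}e_0,\qquad e_{48}\xrightarrow{4}e_{15},\qquad e_{23}\xrightarrow{2}e_{30},\qquad e_{38}\xrightarrow{4}e_5,\\
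e_{30}\xrightarrow{3}e_{17},\qquad e_{36}\xrightarrow{3}e_{23}.
\end{array}
\]
Shift $3$: \quad $e_5\xrightarrow{5}e_{48}$.
\end{Lemma}

\begin{proof}
Comparing bidegrees gives $48p+a-1=20k+b$ and $r=4k+s_b-s_a$. Thus $1\le k\le6$, and $b-a$ is congruent modulo $48$ to $27,7,35,15,43,23$ for $k=1,\dots,6$ respectively. If $k=1$, then $r\ge7$ forces $a\in\{0,6\}$ and $b\in\{47,53\}$, and there is no solution. For $k\ge2$, translate the top row of \eqref{table} by each of the five residues. This gives the arrows listed and four more solutions $(a,b,k)$. One is $(47,6,2)$, with $r=5$. The others are $(0,23,6)$, $(15,38,6)$ and $(30,53,6)$, with $r=25$.
\end{proof}

We call the arrows of shift $2$ \emph{standard}. The standard arrow ending at $e_n$ has label $k_n$, and each generator lies on exactly one standard arrow. Write the first and fourth cycles, with indices modulo $4$, as
\[
(x_0,x_1,x_2,x_3)=(e_0,e_{15},e_{30},e_5),\qquad(y_0,y_1,y_2,y_3)=(e_{53},e_{48},e_{23},e_{38}).
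\]
The first four arrows of shift $1$ are then $y_i\to x_i$, and the arrow of shift $3$ is $x_3\to y_1$.

\begin{Proposition}\label{squares}
For each $i\in\Z/4$, exactly one of the following pairs of differentials occurs:
\[
\begin{array}{lll}
(\mathrm I_i) & x_{i-1}^{(2)}\to x_i^{(0)}, & y_{i-1}^{(3)}\to y_i^{(1)};\\[3pt]
(\mathrm{II}_i) & y_i^{(1)}\to x_i^{(0)}, & y_{i-1}^{(3)}\to x_{i-1}^{(2)}.
\end{array}
\]
Every generator $e_n^{(m)}$ other than these sixteen supports a differential if $m\ge2$, and has its tower truncated at $\ovk^{k_n}e_n^{(m)}$ if $m\le1$.
\end{Proposition}

\begin{proof}
By Lemma \ref{towers}, an arrow must occur if one of its endpoints lies on no other arrow. In the second and third cycles, only $e_{36}$ and $e_{17}$ meet non-standard arrows. So all standard arrows of these two cycles occur. This excludes the two arrows labelled $3$.

Now $x_i^{(3)}$ for $i\ne3$ and $y_i^{(0)}$ for $i\ne1$ lie on their standard arrows only, so those arrows occur. Of the generators $x_i^{(3)}$, $x_i^{(1)}$, $y_i^{(2)}$, $y_i^{(0)}$, four are left. The arrows meeting these four go from $x_3^{(3)}$ or $y_0^{(2)}$ to $x_0^{(1)}$ or $y_1^{(0)}$. All of them have label $5=k_0=k_{48}$, so both possible pairings give the stated result.

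The arrows among the last sixteen generators form four disjoint squares, with vertices $x_i^{(0)}$, $x_{i-1}^{(2)}$, $y_i^{(1)}$, $y_{i-1}^{(3)}$. The two ways of pairing the vertices of the $i$-th square are $(\mathrm I_i)$ and $(\mathrm{II}_i)$.
\end{proof}

\begin{Proposition}\label{decide}
If $\lambda=0$, then $(\mathrm I_i)$ holds for all $i$. If $\lambda=1$, then $(\mathrm{II}_i)$ holds for all $i$.
\end{Proposition}

\begin{proof}
The alternative $(\mathrm I_i)$ holds exactly when $y_i^{(1)}$ is a permanent cycle, and $(\mathrm{II}_i)$ holds exactly when $x_{i-1}^{(2)}$ is one. From $\eta e_5=\nu^2e_0$ we get $\eta\Delta\cdot e_{23}=e_{48}$ and $\eta\Delta\cdot e_5=e_{30}$. As $\eta\Delta$ is a permanent cycle, it follows that
\begin{equation}\label{links}
(\mathrm I_2)\Rightarrow(\mathrm I_1),\qquad(\mathrm{II}_0)\Rightarrow(\mathrm{II}_3).
\end{equation}

Suppose $\lambda=0$. Stem $70$ of $\E_7$ is spanned by $\ovk^2e_{30}$. The subgroup $\ovk^4\pi_5T$ has filtration at least $17$, and the only class in stem $85$ of such filtration is $\ovk^4e_5$. By Proposition \ref{facts}(b), neither class is hit. This excludes $(\mathrm{II}_2)$ and $(\mathrm{II}_3)$. By \eqref{links}, all four $(\mathrm I_i)$ hold.

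Suppose $\lambda=1$. By \eqref{links}, it suffices to exclude $(\mathrm I_1)$ and $(\mathrm I_0)$. If one of them holds, then $\Delta^2e_{48}$ or $\Delta^2e_{53}$ detects an element $z$ of $\pi_{96}T$ or $\pi_{101}T$. We have $\ovk^3z\ne0$, because $k_{48}$ and $k_{53}$ are at least $4$.

Since $\nu e_{48}=\nu e_{53}=0$, the element $\nu z$ has filtration at least $4$. In these filtrations, stems $99$ and $104$ of $\E_7$ are spanned by $\ovk^2\Delta^2e_{11}$ and $\ovk\Delta^2e_{36}$. By Proposition \ref{squares}, the products of these two classes with $\ovk$ are non-zero in $\E_\infty$. But $\ovk\nu z=0$, so neither class detects $\nu z$. Hence $\nu z=0$, which contradicts Proposition \ref{facts}(c).
\end{proof}

\subsection{The $\E_\infty$-term}

The classes $e_n$ and the numbers $k_n$, $\ell_n$ are those of \eqref{table}, and $\Lambda=\FF_4[\Delta^{\pm8},\ovk,\nu]/(\nu\ovk)$.

\begin{Theorem}\label{main1}
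For $A_1[01]$ and $A_1[10]$, the $\E_\infty$-term of the HFPSS for $\EG\wedge A_1$ is the direct sum of the following $46$ cyclic $\Lambda$-modules.
\[
\begin{array}{l|l}
\text{generators}&\text{annihilator}\\ \hline
e_0,\ \Delta^4e_0&(\ovk^5,\nu^3)\\
e_5,\ e_{15},\ \Delta^4e_5,\ \Delta^4e_{15}&(\ovk^4,\nu^2)\\
e_{30},\ \Delta^4e_{30}&(\ovk^2,\nu)\\
e_n\quad(n\ne0,5,15,30)&(\ovk^{k_n},\nu^{\ell_n})\\
\Delta^2e_n\quad(n\ne23,38,48,53)&(\ovk^{k_n},\nu^{\ell_n})\\
\Delta^2\nu e_{23}&(\ovk,\nu^2)\\
\Delta^4\nu e_n\quad(n=6,11,17,21,23)&(\ovk,\nu^{\ell_n-1})\\
\Delta^6\nu e_n\quad(n\le23)&(\ovk,\nu^{\ell_n-1})
\end{array}
\]
\end{Theorem}

\begin{Theorem}\label{main0}
For $A_1[00]$ and $A_1[11]$, the $\E_\infty$-term of the HFPSS for $\EG\wedge A_1$ is the direct sum of the following $48$ cyclic $\Lambda$-modules.
\[
\begin{array}{l|l}
\text{generators}&\text{annihilator}\\ \hline
e_n,\ \Delta^2e_n\quad(\text{all sixteen }n)&(\ovk^{k_n},\nu^{\ell_n})\\
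\Delta^4\nu e_n,\ \Delta^6\nu e_n\quad(n\le23)&(\ovk,\nu^{\ell_n-1})
\end{array}
\]
\end{Theorem}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main0}]
By Proposition \ref{compare}, it suffices to find $\B_\infty$. By Lemma \ref{towers}, the differentials after $d_5$ affect only the towers in the decomposition of Proposition \ref{E7}. A generator $e_n^{(m)}$ whose tower is truncated at $\ovk^ke_n^{(m)}$ therefore contributes a cyclic summand with annihilator $(\ovk^k,\nu^{\ell_n})$. A generator which supports a differential leaves the summand generated by $\nu e_n^{(m)}$, with annihilator $(\ovk,\nu^{\ell_n-1})$. The latter summand is zero when $\ell_n=1$.

Now apply Propositions \ref{squares} and \ref{decide}. If $\lambda=0$, the generators with $m\le1$ are truncated with exponent $k_n$, and the others support differentials. This is Theorem \ref{main0}.

If $\lambda=1$, the outcome changes in two ways. The generators $\Delta^2e_n$ with $n=23,38,48,53$ support differentials. The towers on $e_n$ and $\Delta^4e_n$ with $n=0,15,30,5$ are truncated with exponents $5,4,2,4$, which are the labels of the arrows $y_i\to x_i$. This is Theorem \ref{main1}.
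\end{proof}

\begin{Remark}
The proof of Proposition \ref{squares} leaves open which of $\Delta^6e_5$ and $\Delta^4e_{53}$ hits $\ovk^5\Delta^2e_0$ and which hits $\ovk^5e_{48}$. The choice has no effect on $\E_\infty$; it is settled in \cite{Pha18} with a Toda bracket. Every other differential has been determined above.
\end{Remark}

We also recover Pham's comparison of the connective and periodic theories.

\begin{Corollary}
The map $\mathbb W(\FF_4)\otimes_{\Z_2}\pi_n(\tmf\wedge A_1)\to\pi_n(\EG\wedge A_1)$ is an isomorphism for $n\ge0$.
\end{Corollary}

\begin{proof}
By the two theorems, $\B_\infty$ lies in stems $0$ to $176$. So \eqref{block} and Proposition \ref{compare} give an isomorphism of $\E_\infty$-terms in non-negative stems. Both filtrations are finite.
\end{proof}

\end{document}
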